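# Risk-Free Bidding with Subadditive Valuations: Exact Guarantees in Sequential and Simultaneous Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

A bidder who takes part in several auctions may know nothing about her competitors except a bound on what they can spend. Narayan, Rayaprolu and Vetta asked how much profit she can then guarantee if her valuation is subadditive. They gave guarantees for fractionally subadditive valuations and for identical items. We answer the question for general subadditive valuations, exactly and for every budget.

Let the set of all items be worth 1 to the bidder, and let the competing budget be $B<1$. In sequential first-price and second-price auctions the best guarantee is $\max_{q\ge2}\left(\frac1q-\frac{B}{q-1}\right)$, where $q$ ranges over the integers. An explicit deterministic strategy attains it. In simultaneous first-price auctions the best guarantee is

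$$\inf_{0<y\le1}\ \sup_{q\ge2}\ \frac1q\left(1-\frac{By^q}{y+(1-y)\ln(1-y)}\right).$$

Hence the bound $\frac12-B$, which underlies the price of anarchy analysis of Feldman, Fu, Gravin and Lucier, is optimal precisely when $B\le\frac16$. That bound is void from $B=\frac12$ on, whereas the true guarantee is positive for every $B<1$.

## 1. Introduction

Goods are often sold in separate auctions although buyers value them in bundles. Equilibria of such markets are hard to find, and a buyer who plays one relies on her competitors to play it too. It is therefore natural to ask what she can secure on her own. Narayan, Rayaprolu and Vetta (2022) posed this question under a single assumption, that the competition cannot spend more than a known amount.[1] Their question concerns a complement-free bidder, that is, one whose valuation is subadditive. What is the largest profit that such a bidder can always guarantee?

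If the valuation is fractionally subadditive (XOS), it dominates an additive valuation with the same total value, and the bidder can act as though she were additive. For a general subadditive valuation on $m$ items this step may lose a factor of order $\log m$. We show that no loss depending on $m$ is necessary, and we find the exact guarantee in both standard formats.

For sequential auctions we give a strategy that applies to every valuation. For subadditive valuations it secures a piecewise linear function $t(B)$ of the competing budget, and nothing better holds for the class. When $B\ge1/4$ this is more than 93% of the optimal guarantee for additive bidders. The same strategy gives the optimal guarantee for valuations with complements of bounded size.

Our main result concerns simultaneous first-price auctions, where the answer is a different function $s(B)$. To prove the guarantee, we let the bidder imagine $q$ independent copies of the market and allocate each item among them by an optimal procurement auction. To show that it cannot be improved, we build a facility location valuation from the virtual costs of that auction. The table gives some values, with the total value normalized to 1.

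| $B$ | sequential, subadditive | sequential, XOS | simultaneous, subadditive | simultaneous, XOS |
|---|---|---|---|---|
| 0.10 | 0.400 | 0.468 | 0.400 | 0.588 |
| 0.25 | 0.250 | 0.250 | 0.282 | 0.382 |
| 0.50 | 0.083 | 0.086 | 0.157 | 0.187 |
| 0.75 | 0.018 | 0.018 | 0.062 | 0.068 |

Consider, for example, a firm that bids for many overlapping licenses in simultaneous first-price auctions. Its rivals can raise at most half of what the whole collection is worth to the firm. However the licenses overlap, and however many there are, the firm can secure an expected profit of 15.7% of that worth. For some patterns of overlap it cannot secure 15.8%.

The closest earlier work is that of Narayan et al. (2022). For XOS valuations they proved the tight guarantee $(1-\sqrt B)^2$ in sequential auctions, and the guarantee $(1-B)^2/2$ in simultaneous first-price auctions. For subadditive valuations they analyzed sequential sales of *identical* items, with matching examples, and the function $t$ comes from that analysis. What is new in our sequential result is that $t$ holds for distinct items. In simultaneous auctions, Feldman, Fu, Gravin and Lucier (2013) let a subadditive bidder bid an independent sample of the competing prices, which yields $\frac12-B$. Christodoulou, Kovács, Sgouritsa and Tang (2016) showed that the constant $\frac12$ cannot be raised. Our argument extends the sampling idea to several samples and combines it with the ironing technique of Myerson (1981).

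Section 2 defines the model. Sections 3 and 4 treat sequential auctions, from the side of the bidder and then from the side of her opponent. Section 5 records the simultaneous guarantee for XOS valuations, as a benchmark. Sections 6 and 7 prove the main result.

---

1. One reason for such a bound is that a competitor will not pay more than his own value for all the items.

## 2. Definitions and Notation

A set $M$ of $m$ items is for sale. The *agent* has a *valuation* $v:2^M\to[0,1]$, which is monotone and satisfies $v(\emptyset)=0$ and $v(M)=1$. It is *subadditive* if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is *XOS* if it is a maximum of nonnegative additive functions. Every XOS valuation is subadditive. The agent faces an *opponent* with *budget* $B\in(0,1)$. Bids are nonnegative, and the agent wins an item exactly when her bid is strictly higher than his. Her *payoff* is the value of the set she wins minus her payments.

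In a *sequential auction* the items are sold one at a time, and each outcome is announced before the next sale. The opponent may not bid more than his remaining budget. The winner pays the higher bid under the *first-price* rule, and the lower bid under the *second-price* rule. Our sequential results hold for both rules unless we say otherwise.

In a *simultaneous first-price auction* the agent submits a vector $b$, and the opponent submits a vector $a$ with $\sum_j a_j\le B$. The agent receives every item $j$ with $b_j>a_j$ and pays $b_j$ for it.[2]

A strategy of the agent, possibly randomized, *guarantees* $u$ if her expected payoff is at least $u$ against every strategy of the opponent. The supremum of these numbers is her *safety level*. We denote it by $\mathrm{seq}(v,B)$ or $\mathrm{sim}(v,B)$, according to the format.

The letter $q$ always denotes an integer. For $x<1$ and $0<y\le1$ put

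$$c(x)=\frac{Bx}{1-x},\qquad \kappa(y)=y+(1-y)\ln(1-y)=\sum_{q\ge2}\frac{y^q}{q(q-1)},$$

so that $\kappa(1)=1$. The two functions that describe our results are

$$t(B)=\max_{q\ge2}\left(\frac1q-\frac B{q-1}\right),\qquad s(B)=\inf_{0<y\le1}\ \sup_{q\ge2}\ \frac1q\left(1-\frac{By^q}{\kappa(y)}\right).$$

The terms defining $t(B)$ are positive for large $q$ and tend to zero. Hence the maximum exists and is positive.

---

2. Simultaneous second-price auctions need no analysis in this model. Bidding 1 on every item guarantees $1-B$ for any valuation, and a single item shows that this is optimal.

## 3. Sequential Auctions

For a set $U$ and $p\in[0,1)$, let $U_p$ be a random subset that contains each element of $U$ independently with probability $p$. The agent will evaluate her position as though each unsold item were going to reach her with probability $p$. Pricing a move by a random continuation is a known technique for bidding games on graphs (Lazarus, Loeb, Propp, Stromquist, & Ullman, 1999; Avni, Henzinger, & Ibsen-Jensen, 2018).

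**Theorem 1** *For every valuation $v$ and every $p\in[0,1)$, the agent has a deterministic strategy in the sequential auction that guarantees*

$$E[v(M_p)]-c(p).$$

*This holds even if the opponent chooses the order of the items adaptively and sees each bid before making his own.*

**Proof:** Suppose that the agent holds $S$ and that $U$ is unsold. Put $\Phi(S,U)=E[v(S\cup U_p)]$. When $j\in U$ is offered, she computes

$$\Delta=\Phi(S\cup\{j\},U\setminus\{j\})-\Phi(S,U\setminus\{j\})\ge0$$

and bids $(1-p)\Delta$. Conditioning on whether $j\in U_p$ gives

$$\Phi(S,U)=\Phi(S,U\setminus\{j\})+p\Delta .$$

If she wins, then $\Phi$ rises by $(1-p)\Delta$, which is at least her payment. If she loses, then $\Phi$ falls by $p\Delta$, and the opponent pays at least $(1-p)\Delta$ under either rule. Therefore the quantity

$$\Phi-(\text{her payments})+\frac p{1-p}\,(\text{his payments})$$

never decreases. It starts at $E[v(M_p)]$. At the end $\Phi$ is the value of her set, and his payments total at most $B$. □

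**Corollary 1** *If $v$ is subadditive, then $\mathrm{seq}(v,B)\ge t(B)$.*

**Proof:** We use an observation of Feige (2009). Color the items independently and uniformly with $q$ colors. Each color class is distributed as $M_{1/q}$, and the values of the classes sum to at least 1. So $E[v(M_{1/q})]\ge1/q$. Since $c(1/q)=B/(q-1)$, the claim follows from Theorem 1. □

The strategy can be implemented with value queries. If every $\Delta$ is estimated within $\varepsilon/m$, then the quantity in the proof of Theorem 1 falls by at most $\varepsilon$ in total. By Hoeffding's inequality, $O(m^2\varepsilon^{-2}\log(m/\gamma))$ samples per item give this accuracy for all items with probability at least $1-\gamma$.

### 3.1 The Case of Fixed Bids

For an additive valuation the bids in Theorem 1 do not depend on the history. For subadditive valuations such dependence is necessary. We show this with a set cover valuation of the kind commonly used to separate the subadditive and XOS classes (see Bhawalkar & Roughgarden, 2011).

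**Proposition 1** *Let $k=\lceil\log_2(1/B)\rceil$ and $d\ge k$. There is a subadditive valuation on $2^d-1$ items for which no fixed vector of bids guarantees more than $k/d$ under the first-price rule, in either format.*

**Proof:** The items are the nonzero vectors of $\mathbb F_2^d$. Let $d\cdot v(S)$ be the least number of linear functionals whose common kernel is disjoint from $S$. Then $v$ is monotone and subadditive, and $v(M)=1$.

If the agent's bids sum to more than 1, the opponent bids zero and her payoff is negative. Otherwise, take a uniformly random subspace of codimension $k$. It contains each item with probability at most $2^{-k}$. So there is such a subspace on which her bids total at most $2^{-k}\le B$. The opponent matches her bids there, and the remaining items are worth at most $k/d$. □

## 4. An Optimal Opponent for Sequential Auctions

We now show that the opponent can make the agent pay almost $c(x)$ for a fraction $x$ of the items, without knowing $x$ in advance. He adjusts his bid according to his rate of spending, as in adaptive budget pacing (Balseiro & Gur, 2019).

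**Proposition 2** *Let $u\ge0$ and $m\ge(18/B)^2$. If $v(S)\le u+c(|S|/m)$ for all $S\ne M$, then*

$$\mathrm{seq}(v,B)\le u+\frac{109}{B\sqrt m}.$$

**Proof:** Put $\eta=m^{-1/2}$. Let $e_j$ be 1 if the opponent wins the $j$-th item, and 0 otherwise. He bids $\pi_j/m$ on that item, where

$$\pi_1=0,\qquad \pi_{j+1}=\pi_j+\eta(B-e_j\pi_j).$$

All the $\pi_j$ are nonnegative. Summing the recurrence gives $\sum_{i<j}e_i\pi_i+\pi_j/\eta=(j-1)B$, so every bid is within his remaining budget.

Fix any play, and let $x$ be the fraction of the items won by the agent. Define

$$P=\frac1m\sum_j(1-e_j)\pi_j,\qquad D=\frac1m\sum_je_j\pi_j,\qquad Z=\frac1m\sum_je_j\pi_j^2 .$$

The agent pays at least $P$. Also $\pi_{m+1}=(B-D)/\eta$, and so $D\le B$. Square the recurrence, use $(B-e_j\pi_j)^2\le B^2+e_j\pi_j^2$, and sum over $j$. After division by $2\eta m$ this gives

$$\left(1-\frac\eta2\right)Z+\frac{(B-D)^2}{2\eta}\le B(P+D)+\frac{\eta B^2}2\le B(P+B+\eta).$$

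The Cauchy–Schwarz inequality gives $D\le\sqrt{(1-x)Z}$. Applying it again to $B=D+(B-D)$, we get

$$B^2\le\left(\frac{1-x}{1-\eta/2}+2\eta\right)B(P+B+\eta)\le(1-x+3\eta)\,B(P+B+\eta).$$

Hence

$$P\ge\frac B{1-x+3\eta}-B-\eta=c(x-3\eta)-\eta .$$

If $P\ge1$, the agent's payoff is at most 0. Otherwise the last inequality shows that $1-x>B/3-3\eta\ge B/6$. Then $c'\le36/B$ on $[x-3\eta,x]$, and her payoff is at most

$$u+c(x)-c(x-3\eta)+\eta\le u+109\eta/B .\qquad\square$$

**Theorem 2** *For every $B\in(0,1)$, the infimum of $\mathrm{seq}(v,B)$ over all subadditive valuations is $t(B)$.*

**Proof:** By Corollary 1 it suffices to give matching examples. Write $t=t(B)$. Put $f(0)=0$, and for $0<x\le1$ put

$$f(x)=\min_{q>x}\ q\,\bigl(t+c(x/q)\bigr).$$

This function is nondecreasing. Since $c$ is convex,

$$q\,c(x/q)+q'c(x'/q')\ge(q+q')\,c\!\left(\frac{x+x'}{q+q'}\right),$$

and so $f(x+x')\le f(x)+f(x')$ whenever $x+x'\le1$. The definition of $t$ gives

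$$f(1)=\min_{q\ge2}q\left(t+\frac B{q-1}\right)=1.$$

Thus $v(S)=f(|S|/m)$ is a subadditive valuation. Taking $q=1$ shows that $f(x)\le t+c(x)$ for $x<1$. Now apply Proposition 2 with $u=t$, and let $m$ grow. □

The pieces of $t$ are tangent to the XOS guarantee $(1-\sqrt B)^2$, at the points $B=(1-1/q)^2$. On each piece the ratio of the two functions is smallest at an endpoint. At the breakpoint $B=(k-1)/(k+1)$ this ratio is $(k+\sqrt{k^2-1})/(2k)$. So for all $B\ge1/4$ it is at least $(2+\sqrt3)/4>0.93$.

### 4.1 Extension: Valuations with Complements

Neither Theorem 1 nor Proposition 2 requires subadditivity. A valuation is *MPH-$k$* if it is a maximum of functions of the form $S\mapsto\sum_{T\subseteq S,\,|T|\le k}w_T$ with $w_T\ge0$ (Feige, Feldman, Immorlica, Izsak, Lucier, & Syrgkanis, 2015).

**Corollary 2** *The infimum of $\mathrm{seq}(v,B)$ over all MPH-$k$ valuations is $\max_{0\le p<1}\bigl(p^k-c(p)\bigr)$.*

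**Proof:** Take weights $w_T$ that attain $v(M)=1$. Then $E[v(M_p)]\ge\sum_Tw_Tp^{|T|}\ge p^k$, and Theorem 1 gives the lower bound. For the upper bound, apply Proposition 2 to $v(S)=\binom{|S|}k/\binom mk$, which is at most $(|S|/m)^k$. □

The case $k=1$ is the bound $(1-\sqrt B)^2$ of Narayan et al. (2022).

## 5. Simultaneous Auctions: XOS Valuations

Let $g(B)$ be the unique $g\in(0,1)$ with $1-g+g\ln g=B$. The next statement follows from known ingredients: the bid distribution of Syrgkanis and Tardos (2013), and a price distribution of the type used by Christodoulou et al. (2016). We include it for comparison with the subadditive case.

**Proposition 3** *The infimum of $\mathrm{sim}(v,B)$ over all XOS valuations is $g=g(B)$.*

**Proof:** Let $w\le v$ be nonnegative and additive, with $w(M)=1$, and put $\lambda=1/\ln(1/g)$. The agent draws $Y$ with density $\lambda/(1-y)$ on $[0,1-g]$ and bids $Yw_j$ on item $j$. Against a bid $a_j$, her expected profit from $j$, measured by $w$, is at least $\lambda((1-g)w_j-a_j)$. The sum over $j$ is at least $\lambda(1-g-B)=g$.

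Conversely, let $v(S)=|S|/m$. Put $Q(0)=0$ and $Q(x)=\max(0,1-g/x)$ for $x>0$. The opponent assigns the bids $Q((\ell-1)/m)/m$, for $\ell=1,\ldots,m$, to the items in random order. Their sum is at most $\int_0^1Q=B$. A bid that exceeds exactly $\ell\ge1$ of them earns in expectation at most

$$\frac\ell m\cdot\frac{1-Q((\ell-1)/m)}m\le\frac{g+1/m}m .$$

Hence $\mathrm{sim}(v,B)\le g+1/m$. □

## 6. Simultaneous Auctions: Subadditive Valuations

We can now state the main result.

**Theorem 3** *For every $B\in(0,1)$, the infimum of $\mathrm{sim}(v,B)$ over all subadditive valuations is $s(B)$.*

This section proves the guarantee, and Section 7 gives the matching valuations. We first let the agent know the distribution of the opponent's bids. Call a sequence $(C_q)_{q\ge2}$ *admissible* if it can be written as a finite sum

$$C_q=\sum_k\mu_ky_k^q,\qquad\text{with }\ \mu_k\ge0,\quad 0<y_k\le1,\quad \sum_k\mu_k\kappa(y_k)\le B .$$

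**Proposition 4** *Let $v$ be subadditive and $\delta>0$. Let $a$ be a finitely supported random bid vector whose entries are multiples of $\delta$, with $E[\sum_ja_j]\le B$. Then there is an admissible sequence such that, for every $q\ge2$, some bid vector has expected payoff at least $(1-C_q-m\delta)/q$ against $a$. Its $j$-th entry is either 0 or $\delta$ plus a possible value of $a_j$.*

**Proof:** We describe the cost of winning one item, then define the bids, and finally check admissibility.

*The cost of one item.* Fix $j$. Consider the point $(0,0)$ and the points

$$\bigl(\Pr[a_j\le\alpha],\ \alpha\Pr[a_j\le\alpha]\bigr),$$

where $\alpha$ ranges over the possible values of $a_j$. Let $R_j:[0,1]\to\mathbb R$ be their lower convex envelope. It is nonnegative and piecewise linear, and $R_j(0)=0$. Let $0=z_0<z_1<\cdots<z_r=1$ be its breakpoints, and let $0\le\varphi_1\le\cdots\le\varphi_r$ be its slopes. For each $k\ge1$ there is a possible value $\alpha_k$ with $z_k=\Pr[a_j\le\alpha_k]$ and $R_j(z_k)=\alpha_kz_k$.

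Define the *class* of $a_j$ as the least $k$ with $a_j\le\alpha_k$. Class $k$ has probability $z_k-z_{k-1}$. The bid $\alpha_k+\delta$ wins exactly when the class is at most $k$, and its expected payment is

$$(\alpha_k+\delta)z_k=E\bigl[(\varphi_{\mathrm{class}}+\delta)\,\mathbf 1\{\mathrm{class}\le k\}\bigr].\qquad(*)$$

For $k=0$ we use the bid 0, which never wins and pays nothing.

*The bids.* Draw independent copies $a^1,\ldots,a^q$ of $a$. Assign each item $j$ to the copy $i$ for which $a^i_j$ has the smallest class, breaking ties in favor of the smallest $i$. This partitions $M$ into sets $T_1,\ldots,T_q$.

Fix $i$ and condition on the other copies. Item $j$ is then assigned to $i$ exactly when the class of $a^i_j$ is at most some threshold $k$. Let $b^i_j$ be the bid for that threshold. The vector $b^i$ is independent of $a^i$, and against $a^i$ it wins exactly $T_i$.

By subadditivity, $\sum_iv(T_i)\ge1$. By $(*)$, the expected payments of the $q$ copies for item $j$ add up to $\delta$ plus the expected slope at the smallest of the $q$ classes. That slope is distributed as $R_j'$ evaluated at the minimum of $q$ independent uniform points of $[0,1]$. Put $R=\sum_jR_j$ and

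$$C_q=\int_0^1R'(x)\,q(1-x)^{q-1}\,dx .$$

The $q$ expected payoffs then sum to at least $1-C_q-m\delta$. Since $b^i$ is independent of $a^i$, some realization of some $b^i$ has the required payoff against $a$.

*Admissibility.* The function $R$ is convex, piecewise linear and nondecreasing, and $R(0)=0$. So it is a finite sum

$$R(x)=\sum_k\mu_k\max(0,x-1+y_k),$$

with $\mu_k\ge0$ and $0<y_k\le1$. Integration gives

$$C_q=\sum_k\mu_ky_k^q,\qquad \int_0^1\frac{R(x)}x\,dx=\sum_k\mu_k\kappa(y_k).$$

For $x\in(0,1]$ let $Q_j(x)$ be the least $\alpha$ with $\Pr[a_j\le\alpha]\ge x$, and let $z=\Pr[a_j\le Q_j(x)]$. Since $z\ge x$, convexity gives $R_j(x)/x\le R_j(z)/z\le Q_j(x)$. Therefore

$$\int_0^1\frac{R(x)}x\,dx\le\sum_j\int_0^1Q_j(x)\,dx=\sum_jE[a_j]\le B .\qquad\square$$

The next proposition shows that the worst admissible sequences are geometric.

**Proposition 5** *Every admissible sequence satisfies $\sup_{q\ge2}(1-C_q)/q\ge s(B)$.*

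**Proof:** Let $u$ be the supremum. By the power series for $\kappa$,

$$\sum_{q\ge2}\frac{C_q}{q(q-1)}\le B<1=\sum_{q\ge2}\frac1{q(q-1)}.\qquad(**)$$

So some $C_q$ is less than 1, and $u>0$. Since $s(B)\le1/2$, we may assume that $u<1/2$. Then $C_2>0$, and hence all the $C_q$ are positive.

The sequence $G(q)=\ln C_q$ is nonincreasing, and it is convex by the Cauchy–Schwarz inequality. The sequence $H(q)=\ln(1-qu)$ is concave on the finite set $I=\{q:2\le q<1/u\}$, and $G\ge H$ there. Let $r$ minimize $G-H$ over $I$. Define

$$\sigma=\begin{cases}G(3)-G(2)&\text{if } r=2,\\ \min\{G(r+1)-G(r),\ H(r)-H(r-1)\}&\text{if } r>2.\end{cases}$$

Convexity, concavity and the choice of $r$ give

$$G(r)-G(r-1)\le\sigma\le G(r+1)-G(r),$$

$$H(r+1)-H(r)\le\sigma\le H(r)-H(r-1),$$

where an inequality is omitted if one of its terms is undefined. Hence the line $G(r)+\sigma(q-r)$ is at most $G$ for all $q\ge2$, and at least $H$ on $I$.

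Exponentiating, we obtain $\mu>0$ and $y=e^\sigma\in(0,1]$ such that

$$1-qu\le\mu y^q\le C_q\qquad\text{for all }q\ge2 .$$

The right inequality and $(**)$ give $\mu\kappa(y)\le B$. The left inequality then gives $u\ge\frac1q\left(1-By^q/\kappa(y)\right)$ for every $q\ge2$. Thus $u\ge s(B)$. □

**Proof of the lower bound in Theorem 3:** Fix $\delta>0$, and restrict the agent to bids that are multiples of $\delta$ and at most $B+\delta$. Rounding the opponent's bids down to multiples of $\delta$ does not change her payoff, and it keeps him within his budget. So the game is equivalent to a finite zero-sum game.

By Propositions 4 and 5, against every mixed strategy of the opponent the agent has a response with payoff at least $s(B)-m\delta$. By the minimax theorem, one mixed strategy of the agent guarantees this amount. Letting $\delta\to0$ gives $\mathrm{sim}(v,B)\ge s(B)$. □

Propositions 4 and 5 use only the *expected* sum of the competing bids. So the same bound holds for a best response to a known price distribution, which is the setting of Feldman et al. (2013).

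## 7. Worst-Case Valuations for Simultaneous Auctions

The argument above uses subadditivity only for partitions that come from independent copies of the prices. We now construct valuations for which this loses nothing. The value of a set will be the cost of serving it in a facility location problem, with one facility for each pure strategy that the opponent uses.

**Proof of the upper bound in Theorem 3:** Fix $y\in(0,1]$, $K>2/B$ and $\varepsilon\in(0,1)$. Put

$$\mu=\frac{B-2/K}{\kappa(y)},\qquad u=\sup_{q\ge2}\frac{1-\mu y^q}q .$$

Since $\mu\kappa(y)<1$, we have $u>0$, as in the proof of Proposition 5. We will find a subadditive $v$ with $\mathrm{sim}(v,B)\le u+\varepsilon$. Letting $\varepsilon\to0$ and $K\to\infty$, and then taking the infimum over $y$, completes the proof.

*The prices.* On $[0,1]$ define

$$\varphi(x)=\mu\,\mathbf 1\{x>1-y\}+K\,\mathbf 1\{x>1-1/K\},\qquad R(x)=\int_0^x\varphi .$$

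The power series gives $\kappa(z)\le z^2$, and so

$$\int_0^1\frac{R(x)}x\,dx=\mu\kappa(y)+K\kappa(1/K)\le B-\frac1K .$$

The expectation of $\varphi$ at the minimum of $q$ independent uniform points is $C_q=\mu y^q+K^{1-q}$. We have

$$qu+C_q\ge1\qquad\text{for all }q\ge1.\qquad({*}{*}{*})$$

For $q\ge2$ this follows from the definition of $u$, and for $q=1$ it follows from $C_1\ge1$.

Let $L$ be a large integer. For $\ell=1,\ldots,L$ put

$$\varphi_\ell=\varphi(\ell/L),\qquad \alpha_\ell=\frac{\varphi_1+\cdots+\varphi_\ell}\ell .$$

Both sequences are nondecreasing, and

$$\alpha_\ell\le \frac{R(\ell/L)}{\ell/L}+\frac{\mu+K}\ell .$$

The function $R(x)/x$ is bounded and monotone, so its Riemann sums converge. Hence $\frac1L\sum_\ell\alpha_\ell\le B$ for all large $L$.

The items are the $m=L!$ permutations $j$ of $\{1,\ldots,L\}$. The opponent draws $i$ uniformly from $\{1,\ldots,L\}$ and bids $\alpha_{j(i)}/m$ on item $j$. For every $i$ these bids sum to $\frac1L\sum_\ell\alpha_\ell$, so he stays within his budget.

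*The valuation.* Put $v_0(\emptyset)=0$, and for $S\ne\emptyset$ put

$$v_0(S)=\min_{\emptyset\ne I\subseteq\{1,\ldots,L\}}\left(u|I|+\frac1m\sum_{j\in S}\min_{i\in I}\varphi_{j(i)}\right).$$

This function is monotone. It is subadditive, because the union of optimal index sets for $S$ and $T$ can be used for $S\cup T$.

Consider $S=M$ and $|I|=q$. If $q\ge1/u$, the expression in parentheses is at least 1. For each of the finitely many other values of $q$, it equals $qu$ plus the expectation of $\varphi_\ell$ at the least element $\ell$ of a uniformly random $q$-element subset of $\{1,\ldots,L\}$. This tends to $qu+C_q$ as $L\to\infty$. By $({*}{*}{*})$, we get $v_0(M)\ge1-\varepsilon$ for all large $L$.

Let $v=v_0/v_0(M)$. Then for every $S$,

$$v(S)-v_0(S)=v(S)\bigl(1-v_0(M)\bigr)\le\varepsilon .$$

*The agent's payoff.* Fix any bid vector $b$, and let $W_i$ be the set it wins when the opponent draws $i$. Taking $I=\{i\}$ in the definition of $v_0$ shows that her payoff is at most

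$$u+\varepsilon+\sum_{j\in W_i}\left(\frac{\varphi_{j(i)}}m-b_j\right).$$

Fix an item $j$, and let $\ell$ be the number of indices $k$ with $\alpha_k/m<b_j$. She wins $j$ exactly when $j(i)\le\ell$, and $j(i)$ is uniform on $\{1,\ldots,L\}$. If $\ell=0$, item $j$ contributes nothing to the sum. Otherwise its expected contribution is

$$\frac1L\sum_{k\le\ell}\left(\frac{\varphi_k}m-b_j\right)=\frac\ell L\left(\frac{\alpha_\ell}m-b_j\right)<0 .$$

Thus every bid vector, and hence every mixed strategy, has expected payoff at most $u+\varepsilon$. □

### 7.1 The Shape of the Guarantee

**Corollary 3** *The function $s$ has the following properties.*

1. *$s(B)\ge t(B)>0$ for every $B\in(0,1)$.*
2. *$s(B)=\frac12-B$ for $B\le\frac16$, and $s(B)>\frac12-B$ for $B>\frac16$.*
3. *As $B\to1$, both $s(B)$ and $g(B)$ are asymptotic to $(1-B)/\ln\frac1{1-B}$.*

**Proof:** For the first claim, note that

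$$\kappa(y)\ge y^q\sum_{r=2}^q\frac1{r(r-1)}=y^q\,\frac{q-1}q .$$

So the $q$-th term in the definition of $s(B)$ is at least the $q$-th term in the definition of $t(B)$.

For the second claim, the ratio $y^2/\kappa(y)$ is strictly decreasing and tends to 2 as $y\to0$. So the term with $q=2$ increases strictly with $y$, from the limit $\frac12-B$. All other terms are at most $\frac13$, and this settles the case $B\le\frac16$. Now let $B>\frac16$. The term with $q=3$ is at least $(1-2By)/3$, which exceeds $\frac12-B$ by a fixed amount on some interval $(0,y_0]$. On $[y_0,1]$ the term with $q=2$ does so.

For the third claim, fix $y$ and let $u\in(0,\frac12]$ be the corresponding supremum in the definition of $s(B)$. Put $n=\lfloor1/u\rfloor$. Divide the inequality $By^q/\kappa(y)\ge1-qu$ by $q(q-1)$, and sum over $2\le q\le n$. This gives

$$1-B\le\frac1n+u\sum_{r=1}^{n-1}\frac1r\le u\left(3+\ln\frac1u\right).$$

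By continuity the outer inequality also holds for $u=s(B)$. XOS valuations are subadditive, so Theorem 3 and Proposition 3 give $s(B)\le g(B)$. Finally, $1-B=g(1+\ln\frac1g)$ for $g=g(B)$. These three facts yield both asymptotic formulas. □

## 8. Discussion

We have determined the worst-case profit of a subadditive bidder against a budgeted opponent, for every budget, in sequential and in simultaneous auctions. In neither format does the guarantee deteriorate with the number of items. Against a very small budget, general subadditivity costs a factor of two compared with XOS valuations. As the budget approaches the bidder's total value, the ratio of the two guarantees tends to one.

The sequential strategy is deterministic, and it can be approximated in polynomial time with value queries. The simultaneous strategy comes from the minimax theorem for a game of exponential size, and we do not claim that it can be computed efficiently. Our results are also worst-case statements over a class of valuations. A particular valuation may admit a higher safety level, and computing that level is a separate problem.
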